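# The sharp noise exponent for the stability of Cahn–Hilliard bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blömker and Schindler proved that a planar Cahn–Hilliard bubble is stable under white-in-time noise of amplitude $\varepsilon^\alpha$, measured on the Mullins–Sekerka time scale, when $\alpha>4$. For spatially smooth noise we prove stability for every $\alpha>0$, and even for amplitude $|\log\varepsilon|^{-C}$, in dimensions two and three. The distance to the bubble manifold is of the order of the amplitude up to logarithms, and we prove a matching lower bound. Under the original hypotheses of Blömker and Schindler, with no additional smoothness, we improve $\alpha>4$ to $\alpha>2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain and let $f(u)=u^3-u$. We study
$$du=\Delta\mu\,dt+dW,\qquad \mu=-\varepsilon\Delta u+\varepsilon^{-1}f(u),\qquad \partial_nu=\partial_n\mu=0, \tag{1.1}$$
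where $W$ is a Wiener process with zero spatial mean. The time variable of Blömker and Schindler [BS] is $t/\varepsilon$. If $W=\varepsilon^\alpha W_1$ with $W_1$ fixed, their noise strength is therefore $\eta_0\asymp\varepsilon^{2\alpha+1}$.

### 1.1 Previous results

Alikakos and Fusco [AF] constructed the deterministic slow manifold of bubbles. The best stochastic stability theorem that I know is that of [BS]. For $d=2$, noise of finite trace in $H^{-1}$, and $\alpha>m>4$, the solution stays within $H^{-1}$-distance $\varepsilon^m$ of the manifold with high probability. This holds for polynomially long times, or until the bubble approaches $\partial\Omega$. Their largest tube has radius $c\varepsilon^4$ and requires $\eta_0\le\varepsilon^{9+\kappa}$. For $d=3$ they note that only a weaker spectral gap was available, and refer to [Sch].

Related results concern the sharp interface limit on bounded time intervals. Antonopoulou, Blömker and Karali [ABK] need $\alpha>23/3$ for $d=2$ and $\alpha>11$ for $d=3$. Singular noise with large $\alpha$ is treated in [BYZ, BM]. Yang and Zhu [YZ] obtain subsequential varifold limits for $\alpha\ge1/2$, and reach smaller $\alpha$ only after smoothing the noise in time.

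### 1.2 Setting

Put $L=|\log\varepsilon|$ and $\ell=\varepsilon L^2$. Fix $\rho>0$ and $0<\delta_0<\rho/8$. We use polar coordinates $(r,\vartheta)$, $\vartheta\in S=S^{d-1}$, and write $s=r-\rho$. Let $\theta=\tanh(\cdot/\sqrt2)$. A *bubble profile* is a smooth radial function $q=q_\varepsilon$ with the following properties.

- **(P1)** $q'$ is supported in $|s|\le\ell$, and $|\partial_r^iq|\le C_i\varepsilon^{-i}e^{-c|s|/\varepsilon}$ for $i\ge1$.
- **(P2)** $|q-\theta(s/\varepsilon)|+|\varepsilon q'-\theta'(s/\varepsilon)|\le C\varepsilon$.
- **(P3)** $-\varepsilon\Delta q+\varepsilon^{-1}f(q)=\lambda+O(\varepsilon^\infty)$ in every $C^i$, for a constant $\lambda=\lambda_\varepsilon$.

Cutting off the exponential tails of the bubble of [AF, BS] gives such a profile and changes it by $O(\varepsilon^\infty)$. In any dimension one can instead use the standard expansion $\theta+\sum_{i\ge1}\varepsilon^i\theta_i(s/\varepsilon)$. At each order one solves $(-\partial^2+f'(\theta))\theta_i=\lambda_{i-1}+(\text{known terms})$, choosing $\lambda_{i-1}$ to make the right side orthogonal to $\theta'$. One then takes a Borel sum and cuts off the tails.

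Set $q^\xi=q(\cdot-\xi)$ and
$$\Xi=\{\xi\in\Omega:\operatorname{dist}(\xi,\partial\Omega)>\rho+8\delta_0\},\qquad \mathcal M=\{q^\xi:\xi\in\Omega,\ \operatorname{dist}(\xi,\partial\Omega)\ge\rho+7\delta_0\}.$$
We assume $\Xi\neq\emptyset$. All elements of $\mathcal M$ have the same mass, and initial data always have this mass.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ pairing and norm, and let $H^{-1}=(H^1)^*$. The mean-zero subspace $H\subset H^{-1}$ has inner product $\langle\psi,\varphi\rangle=(\psi,(-\Delta)^{-1}\varphi)$. Here $\Delta$ and $\operatorname{div}$ have their weak Neumann meaning. Put
$$\mathsf H^i=D((1-\Delta)^{i/2}),\qquad \nu_i=\mathbb E\|W(1)\|_{\mathsf H^i}^2 .$$
Finally, let $\mathsf M^\xi_{ij}=\langle\partial_iq^\xi,\partial_jq^\xi\rangle$ and $\varphi^\xi=-(\mathsf M^\xi)^{-1}(-\Delta)^{-1}\nabla q^\xi$. As in [BS], $u$ denotes the unique variational solution of (1.1); see [DD].

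### 1.3 Results

Constants $c,C$ and the required smallness of $\varepsilon$ may depend on $\Omega,\rho,\delta_0$, the constants in (P1)–(P3), and a fixed number $K\ge6$.

**Theorem A (smooth noise).** *There is an absolute constant $p$ such that the following holds for $d\in\{2,3\}$ and small $\varepsilon$. Let $\varepsilon^K\le\sigma\le L^{-3p}$, $T\ge1$ and $\nu_8<\infty$. Let $u(0)=q^{\xi_0}$ with $\xi_0\in\Xi$, or more generally let $u(0)$ be a $\sigma$-bubble (§4.1).*

*Then there is a continuous adapted process $\xi$, with exit time $T_\partial$ from $\Xi$, such that outside an event of probability at most*
$$CT\varepsilon^{-C}\exp(-c\sigma^2/\nu_8)$$
*the following hold for all $t\le T\wedge T_\partial$.*

*(a) $\|u(t)-q^{\xi(t)}\|_H\le L^p\sigma$ and $\|u(t)-q^{\xi(t)}\|^2\le L^p\min(\sigma,\sigma^2/\varepsilon)$.*

*(b) There is a diffeomorphism $\Phi_t:\Omega-\xi(t)\to\Omega$ with*
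$$\|\Phi_t-\mathrm{id}-\xi(t)\|_{C^1}+\|u(t)\circ\Phi_t-q\|_{L^\infty}\le L^p\sigma .$$

*(c) The centre satisfies*
$$\Big|\xi(t)-\xi(0)-\int_0^t\big(\varphi^{\xi(\lfloor t'\rfloor)},dW(t')\big)\Big|\le L^p(\sigma+\sigma^2t).$$

Taking $\sigma=L^{-3p}$ shows that noise of amplitude $L^{-3p-1}$ is admissible on every polynomial time scale. In the scaling of [BS] this is $\eta_0\asymp\varepsilon|\log\varepsilon|^{-C}$, in place of $\varepsilon^{9+\kappa}$.

**Theorem B (the exponent is sharp).** *Let $W=\varepsilon^\alpha W_1$, where $\alpha>0$ and $W_1$ is a fixed mean-zero $\mathsf H^8$-valued Wiener process. Let $u(0)=q^{\xi_0}$ with $\xi_0\in\Xi$ fixed.*

*(i) Let $0<m<\alpha$ and $T=\exp(\varepsilon^{m-\alpha})$. For small $\varepsilon$, with probability at least $1-1/T$, we have $\operatorname{dist}_H(u(t),\mathcal M)\le\varepsilon^m$ for all $t\le T\wedge T_\partial$.*

*(ii) Suppose the covariance of $W_1$ on $H$ is injective. Then, with probability tending to one, $\sup_{t\le1}\operatorname{dist}_H(u(t),\mathcal M)\ge\varepsilon^\alpha L^{-p'}$, where $p'$ is absolute.*

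Thus, for every $m>0$, the threshold for the tube of radius $\varepsilon^m$ is $\alpha=m$.

Theorem A requires more spatial regularity of the noise and the initial datum than [BS]. The next theorem does not.

**Theorem C (trace-class noise).** *Let $d=2$, $\nu\ge\max(\nu_{-1},\varepsilon^K)$, and $\mathsf d(u)=\operatorname{dist}_H(u,\mathcal M)$. There is $c_0>0$ such that the following holds for small $\varepsilon$. Suppose $\mathsf d(u(0))\le r_0<r_1\le c_0\varepsilon^2$ and the nearest bubble has its centre in $\Xi$. Let $T_\partial$ be the exit time of the nearest centre from $\Xi$. Then*
$$\mathbb P\Big(\sup_{t\le T\wedge T_\partial}\mathsf d(u(t))\ge r_1\Big)\le(1+CT)\,e^{-c(r_1^2-r_0^2)/\nu}.$$

This replaces the radius $\varepsilon^4$ of [BS] by $\varepsilon^2$, and the condition $\eta_0\le\varepsilon^{9+\kappa}$ by $\eta_0\le\varepsilon^{5+\kappa}$. I do not claim that the range in Theorem C, or any power of $L$, is optimal.

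### 1.4 Method

Noise of amplitude $\sigma$ moves the interface by $\sigma$, which may far exceed its width. It also creates a bulk chemical potential of size $\sigma\varepsilon^{-1/2}$, which diverges when $\alpha<1/2$.

We handle the first effect with a Hanzawa transformation [Ha], corrected inside the layer, and a version of Alinhac's good unknown [Al]. For the second, we use that the *time integral* of the chemical potential is small in $C^{1/2}$. Products with the potential are then borderline Young integrals, which cost only logarithms by the usual dyadic argument [Yo, Gu].

The coercivity lemma below is in the tradition of [Ch, AF]. Theorem C follows the Itô approach of [ABBK, BS], with a sharper cubic estimate.

We write $X\lesssim Y$ for $X\le CL^{p}Y$ with some absolute exponent $p$. Increments are written $\delta g=g(t)-g(t')$, with $\tau=t-t'\in(0,1]$.

## 2. The linearized operator

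### 2.1 Norms

Let $D=\Omega-b$ with $b\in\overline\Xi$, and let $B=\{r<\rho+4\delta_0\}$. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Write $\|k\|_a=\|k\|_{H^a(S)}$ and $g|_r=g(r\,\cdot)$.

Let $\mathcal P$ be the span of the spherical harmonics of degree at most $1/\varepsilon$. We repeatedly use $\|k\|_{a+i}\le C\varepsilon^{-i}\|k\|_a$ for $k\in\mathcal P$ and $i\ge0$. Decompose
$$\psi=(\Pi\psi)q'+\psi^\flat,\qquad \Pi\psi\in\mathcal P,\qquad (\psi^\flat,r^{-2}q'k)=0\quad\text{for all }k\in\mathcal P .$$
On $D$ or on $B$, define
$$\|g\|_{H^1_\varepsilon}^2=\|g\|^2+\varepsilon^2\|\nabla g\|^2,\qquad \|\psi\|_V^2=\|\Pi\psi\|_1^2+\varepsilon^{-1}\|\psi^\flat\|_{H^1_\varepsilon}^2,$$
$$\|g\|_{\mathcal Y}^2=\varepsilon\|g\|_{H^1}^2+\|g|_\rho\|_0^2,\qquad \|v\|_{\mathcal Z}^2=\varepsilon^{-2}\|v\|_{\mathcal Y}^2+\varepsilon^3\|v\|_{H^3}^2 .$$

Since $\int q'^2dr\asymp\varepsilon^{-1}$ and $\int|q'|dr\le C$, we have
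$$\|\Pi\psi\|_0\le C\min\Big(\sqrt\varepsilon\|\psi\|,\ \varepsilon\sup_{|s|\le\ell}\|\psi|_r\|_0\Big),\qquad \sqrt\varepsilon\|\psi\|_V\le C\|\psi\|_{H^1_\varepsilon},\qquad \|kq'\|_V\le C\|k\|_1. \tag{2.1}$$
The last bound holds for all $k\in H^1(S)$, as one sees by splitting $k$ at degree $1/\varepsilon$. Next,
$$\|gq'\|_{H^{-1}}\le C\sup_{|s|\le\ell}\|g|_r\|_{-1/2},\qquad \|kq'\|_{H^{-1}}\ge c\|k\|_{-1/2}\quad(k\in\mathcal P). \tag{2.2}$$
The first bound is dual to the trace theorem. For the second, test with $\sum_n(1+n)^{-1}k_n\chi((1+n)s/\delta_0)$, where $k_n$ is the component of degree $n$. In particular $\|\psi\|_{H^{-1}}\le C\|\psi\|_V$.

Integration in $r$ and the trace inequality $\|g|_\rho\|_0^2\le C\|g\|\|g\|_{H^1}$ give
$$\sup_{|s|\le2\ell}\|g|_r\|_0\lesssim\|g\|_{\mathcal Y}\le C\varepsilon^{-1/2}\|g\|_{H^1_\varepsilon}. \tag{2.3}$$

We also need angular regularity. Let $\Lambda$ multiply the component of degree $n$ by $n$. For a Sobolev space $E$, or one of the spaces above, put $\|g\|_{E,a}=\|(1+\Lambda)^ag\|_{E(B)}$. For integer $a\ge0$ this is equivalent to taking up to $a$ rotation derivatives. A Cartesian derivative changes the degree by one, so $\nabla$ and $\operatorname{div}$ preserve the index $a$.

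Choose radial cutoffs $\beta_1,\beta_2,\beta_3\in C_c^\infty(B)$, with $\beta_3=1$ for $r\le\rho+3\delta_0$ and $\beta_j=1$ near $\operatorname{supp}\beta_{j+1}$. Put $\beta_0=1$ and
$$\|g\|_{E^\sharp}=\|g\|_{E(D)}+\|\beta_1g\|_{E,1}+\|\beta_2g\|_{E,2}.$$
For integers $i\ge0$,
$$\|g\|_{H^{i-1},a+1}\le C\|g\|_{H^i,a},\qquad \|\nabla g\|_{(H^{i-1})^\sharp}\le C\|g\|_{(H^i)^\sharp},\qquad \|\psi\|_{H^{-1},3/2}\le C\|\psi\|_{V(B)}. \tag{2.4}$$
The first bound holds because the rotation fields are tangent to $\partial B$. It implies the second, which for $i=0$ refers to the weak divergence. For the third, use (2.2) and $\|\psi^\flat\|_{L^2,1/2}^2\le C\|\psi^\flat\|\|\psi^\flat\|_{H^1}$.

### 2.2 Coercivity and elliptic regularity

Let $\mathcal L=-\varepsilon\Delta+\varepsilon^{-1}f'(q)$, with Neumann form $Q$. Let $\mathcal J=-\Delta_S-(d-1)$ and $\mathcal T=\operatorname{span}\{\partial_iq\}$. Differentiating (P3) gives, for $k\in\mathcal P$,
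$$\mathcal L(kq')=\varepsilon r^{-2}q'\,\mathcal Jk+O(\varepsilon^\infty)k,\qquad\text{hence}\qquad \|\mathcal L(kq')\|_{\mathcal Y}\le C\|k\|_2 . \tag{2.5}$$
By the definition of $\Pi$, with $c_\varepsilon=\varepsilon\int q'^2r^{d-3}dr\asymp1$,
$$Q(\psi,\varphi)=c_\varepsilon(\mathcal J\Pi\psi,\Pi\varphi)_{L^2(S)}+Q(\psi^\flat,\varphi^\flat)+O(\varepsilon^\infty)\|\psi\|\|\varphi\|. \tag{2.6}$$
In particular $Q$ is uniformly bounded on $V$. The next two lemmas hold on $D$ and on $B$.

**Lemma 1.** *We have $Q(\psi^\flat)\ge c\varepsilon^{-1}\|\psi^\flat\|^2_{H^1_\varepsilon}$. If $\psi$ has mean zero, then $Q(\psi)+\|\psi\|_H^2\asymp\|\psi\|_V^2$. If in addition $\psi\perp\mathcal T$ in $H$, then $Q(\psi)\asymp\|\psi\|_V^2$.*

*Proof.* On $\mathbb R$, the operator $-\partial^2+f'(\theta)$ is nonnegative, has kernel $\mathbb R\theta'$, and has a spectral gap. Localize with a quadratic partition of unity. On $(-L^2,L^2)$ the form $\int\phi'^2+f'(\theta)\phi^2$ is then bounded below both by $-o(1)\|\phi\|_{H^1}^2$ and by $c\|\phi\|_{H^1}^2-C(\int\phi\theta')^2$.

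Apply this in the variable $s/\varepsilon$ to each spherical-harmonic coefficient of $\psi^\flat$. By (P2), the true potential and the radial weight change the form by $o(1)\|\phi\|^2_{H^1}$. For degrees at most $1/\varepsilon$, orthogonality gives $\int\phi\theta'=o(1)\|\phi\|$. For larger degrees, the angular gradient contributes at least $c\|\phi\|^2$. Outside the layer $f'(q)\ge1$. This proves the first claim.

Let $\psi$ have mean zero and put $k=\Pi\psi$. Then $|k_0|^2\le C\|\psi^\flat\|^2\le C\varepsilon Q(\psi^\flat)$. The operator $\mathcal J$ vanishes in degree one and is coercive in degrees at least two. So (2.6) gives
$$Q(\psi)\ge c\|\psi-k_1q'\|_V^2-O(\varepsilon^\infty)\|\psi\|_V^2 .$$
By (2.2), $\|k_1q'\|_V\le C\|k_1q'\|_H\le C\|\psi\|_H+C\|\psi-k_1q'\|_V$. If $\psi\perp\mathcal T$, then $\|k_1q'\|_H\le\|\psi-k_1q'\|_H$, and the term $\|\psi\|_H$ is not needed. ∎

**Lemma 2.** *If $\psi\in H^3$ and $\partial_n\psi=0$, then*
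$$\|\psi^\flat\|_{\mathcal Z}\lesssim\mathcal R:=\sqrt\varepsilon\|\nabla\mathcal L\psi\|+\|\Pi\psi\|_2+\|\psi\|_V .$$

*Proof.* Let $w=\mathcal L\psi$. Take $\varphi=kq'$, $k\in\mathcal P$, in (2.6). This shows that the $\mathcal P$-component of $\int wq'r^{d-1}dr$ has $L^2(S)$-norm at most $C\mathcal R$. Since $\|w|_r-w|_\rho\|_0\le C\sqrt\ell\|\nabla w\|$ in the layer, the $\mathcal P$-component of $w|_\rho$ is $\lesssim\mathcal R$. The remaining component is at most $C\sqrt\varepsilon\|\nabla w\|$, by the $H^{1/2}$ trace theorem. Poincaré's inequality now gives $\|w\|_{\mathcal Y}\lesssim\mathcal R$.

Put $\phi=\psi^\flat/\varepsilon$. By (2.5), the function $w_1=(-\varepsilon^2\Delta+f'(q))\phi$ also satisfies $\|w_1\|_{\mathcal Y}\lesssim\mathcal R$. For $\phi_1=\phi-w_1/2$ and $\varphi\in H^1$,
$$|\varepsilon Q(\phi_1,\varphi)|=\tfrac12\big|((2-f'(q))w_1,\varphi)-\varepsilon^2(\nabla w_1,\nabla\varphi)\big|\lesssim\sqrt\varepsilon\,\mathcal R\|\varphi\|_{H^1_\varepsilon}.$$
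Here we used (2.3) and $|2-f'(q)|\le C\varepsilon+C\mathbf 1_{|s|\le\ell}$.

Taking $\varphi=\phi_1^\flat$ and using Lemma 1 gives $\|\phi_1^\flat\|_{H^1_\varepsilon}\lesssim\sqrt\varepsilon\mathcal R$. Also $\|\Pi\phi_1\|_0=\frac12\|\Pi w_1\|_0\lesssim\varepsilon\mathcal R$ by (2.1). Hence $\|\phi_1\|_{H^1_\varepsilon}\lesssim\sqrt\varepsilon\mathcal R$, and $\|\phi\|_{\mathcal Y}\lesssim\mathcal R$ by (2.3).

Finally, (2.3) shows that $\varepsilon^2\Delta\phi=f'(q)\phi-w_1$ has $\mathcal Y$-norm $\lesssim\mathcal R$. Neumann elliptic regularity gives $\varepsilon^{5/2}\|\phi\|_{H^3}\lesssim\mathcal R$. ∎

## 3. The linear equation with rough forcing

**Lemma 3.** *Let $A\ge c$ be self-adjoint on a Hilbert space, and let $T_0\le9L^2$. Suppose $\|A^{1/2}\psi\|_{C^{1/12}([0,T_0])}\le\varepsilon^{-C}$ and $M\ge\varepsilon^C$. Suppose that each $G_{t't}=\delta\psi+A\int_{t'}^t\psi$ with $\tau\le1$ can be split as $G'+G''$, where*
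$$\|G'\|\le M\sqrt\tau,\qquad \|A^{-1/2}G''\|\le M\tau .$$
*Then $\|A^{1/2}\psi\|+\tau^{-1/2}\|\delta\psi\|\lesssim M$ on $[L^2,T_0]$.*

*Proof.* We have $\|(1+\tau A)^{-1/2}G_{t't}\|\lesssim M\sqrt\tau$. By additivity this extends to $1\le\tau\le T_0$. Let $\tau_0=e^{-L^2}$, and let $\mathsf E$ be the spectral projection onto $A\le1/\tau_0$. Duhamel's formula, integrated by parts, reads
$$\mathsf E\psi(t)=e^{-tA}\mathsf E(\psi(0)+G_{0t})+\int_0^tAe^{-\tau A}\mathsf EG_{t-\tau,t}\,d\tau .$$
Since $\|A^{3/2}e^{-\tau A}(1+\tau A)^{1/2}\mathsf E\|\le C\max(\tau,\tau_0)^{-3/2}$, we get $\|A^{1/2}\mathsf E\psi(t)\|\lesssim M$ for $t\ge L^2$.

On the range of $1-\mathsf E$, use
$$A^{1/2}\,\frac1{\tau_0}\int_{t-\tau_0}^t\psi=\frac1{\tau_0}A^{-1/2}(G_{t-\tau_0,t}-\delta\psi).$$
There the right side is $\lesssim M+\|A^{1/2}\delta\psi\|=M+O(\varepsilon^\infty)$. The left side equals $A^{1/2}\psi(t)+O(\varepsilon^\infty)$. This bounds $A^{1/2}\psi$.

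For the increments, use $\delta\psi=G_{t't}-A\int\psi$ on the spectral subspace $A\le1/\tau$. On its complement use $\|\psi\|\le\sqrt\tau\|A^{1/2}\psi\|$. ∎

For a family $F=F_{t't}\in H^{-1}(D)$, define
$$[F]_0=\sup\tau^{-1/2}\|F\|_{H^{-1}(D)},$$
$$[F]_j=\sup\inf_{\beta_jF=F'+F''}\big(\tau^{-1/2}\|F'\|_{H^{-1},j}+\tau^{-1}\|F''\|_{H^{-1},j-3/2}\big),\qquad j=1,2,3,$$
$$[F]_e=\sqrt\varepsilon\,\sup\inf_{F=F'+F''}\big(\tau^{-1/2}\|F'\|_{V^\sharp}+\tau^{-1}\|F''\|_{(H^{-1})^\sharp}\big).$$
The suprema are over $t',t$ in the time interval under consideration. Let $[F]$ be the sum of these five quantities. By (2.1), (2.2) and (2.4), we have $[F]\le CM$ whenever each $F_{t't}$ splits as $F'+kq'+F''$ with
$$\|F'\|_{(H^1_\varepsilon)^\sharp}+\|k\|_{5/2}+\sqrt\varepsilon\|k\|_3\le M\sqrt\tau,\qquad \|F''\|_{(H^{-1})^\sharp}\le M\tau. \tag{3.1}$$

Consider, on $I=[t_*-9L^2,t_*]$, the system
$$\delta\psi=\Delta\int_{t'}^tw+F,\qquad w=\mathcal L\psi+g,\qquad \partial_n\psi=0, \tag{3.2}$$
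under the crude bound
$$\|\psi\|_{C^{1/12}(I;H^5)}+\|w\|_{L^\infty(I;H^3)}\le\varepsilon^{-C}. \tag{3.3}$$
Let $P$ be a time primitive of $w$ minus its spatial mean. Define $\{P\}_j$ like $[\delta P]_j$, with $H^1$ in place of $H^{-1}$. These numbers are finite by (3.3).

The commutator $[\Delta,\beta_j]$ is a radial first-order operator, supported where $\beta_{j-1}=1$ and $q'=0$. By (2.4),
$$\|[\Delta,\beta_j]g\|_{H^i,a+1}\le C\|\beta_{j-1}g\|_{H^{i+2},a}\qquad(i\ge-1). \tag{3.4}$$
We have $\Delta\delta P=\delta\psi-F$, and hence $\Delta(\beta_j\delta P)=\beta_j(\delta\psi-F)+[\Delta,\beta_j]\delta P$. Invert the Neumann Laplacian on $D$ in the first identity. In the second, invert the Dirichlet Laplacian on $B$, which commutes with $\Lambda$. By induction, on any subinterval of $I$,
$$\{P\}_j\le C\sum_{i\le j}\big([\delta\psi]_i+[F]_i\big),\qquad 0\le j\le3. \tag{3.5}$$

**Proposition 4.** *Assume (3.2) and (3.3). Let $M\ge\varepsilon^C$ satisfy*
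$$[F]+\sup_I\|g\|_{\mathcal Y^\sharp}+\sup_I\Big|\int_D\psi\Big|\le M .$$
*Then, after subtracting a time-independent element of $\mathcal T$ from $\psi$, we have on $[t_*-1,t_*]$*
$$\|\Pi\psi\|_4+\|\psi^\flat\|_{\mathcal Z^\sharp}+\tau^{-1/2}\big(\|\delta\Pi\psi\|_{5/2}+\|\delta\psi^\flat\|_{(H^1_\varepsilon)^\sharp}\big)\lesssim M .$$

*Proof.* We apply Lemma 3 seven times, each time discarding an initial interval of length $L^2$.

*Step 0: the mean.* Let $\omega=q'/\int_Dq'$. The projection $\psi\mapsto\psi-(\psi,1)\omega$ is uniformly bounded on $V$ and on $H^{-1}$. Apply it to $\psi$ and $F$, and add $(\psi,1)\mathcal L\omega$ to $g$. Since $\delta(\psi,1)=(F,1)$, the bounds (2.5) and (3.1) show that the hypotheses and the conclusion change by at most $CM$. So we may assume that $\psi$ and $F$ have mean zero. On $D$, the same projection makes the pieces $F',F''$ mean-zero.

*Step 1: order zero.* Let $\pi$ be the $H$-orthogonal projection onto $\mathcal T$. For mean-zero $\varphi\in H^1$,
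$$\langle\delta\psi,\varphi\rangle+\int_{t'}^tQ(\psi,\varphi)=\langle F,\varphi\rangle-\int_{t'}^t(g,\varphi). \tag{3.6}$$
By (2.3), $|(g,\varphi)|\lesssim\|g\|_{\mathcal Y}\|\varphi\|_V$. By (2.5), $Q(\varphi,\cdot)=O(\varepsilon^\infty)$ for normalized $\varphi\in\mathcal T$. Taking $\varphi\in\mathcal T$ therefore gives $\|\delta\pi\psi\|_V\lesssim M\sqrt\tau$.

Apply Lemma 3 to $(1-\pi)\psi$, with $A$ the operator of $Q$ on $\mathcal T^\perp\subset H$. Then subtract $\pi\psi(t_*)$ from $\psi$, which changes $g$ by $O(\varepsilon^\infty)$. By Lemma 1 we obtain the case $j=0$, on $D$, of
$$\|\beta_j\psi\|_{V,j}+\tau^{-1/2}\|\beta_j\delta\psi\|_{H^{-1},j}\lesssim M. \tag{3.7}$$

*Step 2: (3.7) for $j=1,2,3$.* The radial component is covered by Step 1, so consider $\psi_j=\Lambda^j\beta_j\psi$. It has mean zero and satisfies (3.6) on $B$ with
$$F_j=\Lambda^j(\beta_jF-[\Delta,\beta_j]\delta P),\qquad g_j=\Lambda^j(\beta_jg+\varepsilon[\Delta,\beta_j]\psi^\flat).$$
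This identity can be read on each degree separately. Let $A$ now be the operator of $Q+\|\cdot\|_H^2$ on $H(B)$, so that $\|A^{1/2}\cdot\|_H\asymp\|\cdot\|_V$. This adds $\int\psi_j$ to the forcing. Assume (3.7) for all smaller $j$. We check the hypothesis of Lemma 3 term by term.

- By (3.5), $\{P\}_{j-1}\lesssim M$. By (3.4), $F_j=F'+F''$ with $\|F'\|_H\lesssim M\sqrt\tau$ and $\|F''\|_{H^{-1},-3/2}\lesssim M\tau$. The dual of the last bound in (2.4) gives $\|A^{-1/2}F''\|_H\lesssim M\tau$.
- Splitting $\varphi=(\Pi\varphi)q'+\varphi^\flat$ gives
$$|(\Lambda^j\beta_jg,\varphi)|\le C\sup_{|s|\le\ell}\|g|_r\|_{j-1}\|\Pi\varphi\|_1+C\|\beta_{j-1}g\|_{H^1,j-1}\|\varphi^\flat\|\lesssim M\|\varphi\|_V.$$
- The commutator in $g_j$ contributes at most $C\varepsilon\|\beta_{j-1}\psi^\flat\|_{H^1,j-1}\|\varphi^\flat\|_{H^1}\lesssim M\|\varphi\|_V$.
- By (2.4), $\|\psi_j\|_H\le C\|\beta_{j-1}\psi\|_{V,j-1}\lesssim M$.

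Lemma 3 gives (3.7). In particular $\|\Pi\psi\|_4\lesssim M$.

*Step 3: the energy level.* We show, for $j=0,1,2$, that
$$\|\beta_j\psi^\flat\|_{\mathcal Z,j}+\sqrt\varepsilon\,\tau^{-1/2}\|\beta_j\delta\psi\|_{V,j}\lesssim M. \tag{3.8}$$
For $j=0$ we work on $D$, with $\psi_0=\psi$. Take $A$ from $Q+\|\cdot\|_H^2$, and apply Lemma 3 in the Hilbert space with norm $\sqrt\varepsilon\|A^{1/2}\cdot\|_H$. We must split the forcing so that $\sqrt\varepsilon\|G'\|_V\lesssim M\sqrt\tau$ and $\sqrt\varepsilon\|G''\|_H\lesssim M\tau$.

For $F$ this is the definition of $[F]_e$. All other terms go into $G''$. The term $\int\psi_j$ is covered by (3.7), and $\sqrt\varepsilon\|\nabla\Lambda^j\beta_jg\|\le CM$. For $j\ge1$, note that $q$ is constant and $w=\mathcal L\psi^\flat+g$ near the support of the commutator. So (3.4) and induction give
$$\sqrt\varepsilon\|[\Delta,\beta_j]w\|_{H^{-1},j}+\varepsilon^{3/2}\|[\Delta,\beta_j]\psi^\flat\|_{H^1,j}\le C\|\beta_{j-1}\psi^\flat\|_{\mathcal Z,j-1}+CM\lesssim M .$$
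Since $A\psi_j=-\Delta\mathcal L\psi_j+\psi_j$, the crude hypothesis of Lemma 3 follows from (3.3). The lemma yields the increment bound in (3.8) and $\sqrt\varepsilon\|\nabla\mathcal L\psi_j\|\lesssim M$. Lemma 2 gives the rest of (3.8), because $\|\Pi\psi_j\|_2\le C\|\Pi\psi\|_4$.

Finally, (3.8) bounds $\delta\psi^\flat$ in $(H^1_\varepsilon)^\sharp$. By (2.2) and (2.4),
$$\|\delta\Pi\psi\|_{5/2}\le C\|\beta_3\delta\psi\|_{H^{-1},3}+C\|\beta_3\delta\psi^\flat\|_{L^2,2}\lesssim M\sqrt\tau .\qquad∎$$

## 4. Coordinates that follow the interface

### 4.1 The transformation

Let $\mathcal P'\subset\mathcal P$ consist of the functions with no component of degree one. Let $\chi_1$ be a radial cutoff, equal to $1$ on $B$ and supported in $r<\rho+5\delta_0$. For $\xi$ near $b$ and small $h\in\mathcal P'$, put
$$\gamma=\Big(1+\frac{|\nabla_Sh|^2}{(\rho+h)^2}\Big)^{1/2}-1,$$
$$X=\chi_1\,(\xi-b)+\big[\chi(s/\delta_0)h+\chi(s/\ell)\,s\gamma\big]\vartheta,\qquad \Phi=b+\mathrm{id}+X:D\to\Omega .$$
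The term containing $\gamma$ gives a tilted layer the correct normal width. We say that a function $\bar u$ has *coordinates* $(\xi,h,v)$ in the frame $b$ if
$$\bar u\circ\Phi=q+v,\qquad \Pi v=0 .$$

A *$\sigma$-bubble* is a function with the mass of $q^\xi$ and $\mathsf H^6$-norm at most $\varepsilon^{-K}$, which has coordinates in the frame $b=\xi\in\Xi$ satisfying $\|h\|_4+\|v\|_{\mathcal Z^\sharp}\le\sigma$.

Changing $b$ leaves $\xi$, $h$ and $v|_B$ unchanged. Outside $B$ it composes $v$ with a diffeomorphism that depends smoothly on $\xi$ and the two base points, and not on $\varepsilon$ or $h$. So the norms of $v$ change by bounded factors. Its increments in $H^1_\varepsilon$ acquire an additional term of size at most $C|\delta\xi|\sup\|\nabla v\|_{H^1_\varepsilon}$.

### 4.2 The noise

Put $\tau_*=\varepsilon^2\sigma^2$, and $W(t)=0$ for $t\le0$. We work on the event
$$\|\delta W\|_{\mathsf H^8}\le\sigma\sqrt{\tau+\tau_*}\qquad\text{for all }t'<t\le T\text{ with }\tau\le1. \tag{4.1}$$
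The Gaussian maximal inequality gives $\mathbb P(\sup_{[0,t]}\|W\|_{\mathsf H^8}>\sigma\sqrt t/4)\le Ce^{-c\sigma^2/\nu_8}$. Apply it to all intervals of length at most $2$ with endpoints in $\tau_*\mathbb N$. This shows that (4.1) fails with probability at most $CT\tau_*^{-2}e^{-c\sigma^2/\nu_8}$. The rest of the proof of Theorem A is deterministic.

Let $W_*(t)=\tau_*^{-1}\int_{t-\tau_*}^tW$, $z=W-W_*$, and $\bar u=u-z$. In $\mathsf H^8\subset C^6$ we have
$$\|z\|_{\mathsf H^8}\le C\varepsilon\sigma^2,\qquad \|\delta W_*\|_{\mathsf H^8}\le C\sigma\sqrt\tau,\qquad \|\dot W_*\|_{\mathsf H^8}\le C/\varepsilon. \tag{4.2}$$
Moreover $\partial_t\bar u=\Delta\mu+\dot W_*$.

### 4.3 The bootstrap hypothesis

Let $(\xi,h,v)(t)$ be coordinates of $\bar u(t)$, extended as constants to $t<0$. Let $\mathcal N(t)$ be the supremum over the window $[t-1,t]$, in the fixed frame $b=\xi(t)$, of
$$\|h\|_4+\|v\|_{\mathcal Z^\sharp}+\tau^{-1/2}\big(|\delta\xi|+\|\delta h\|_{5/2}+\|\delta v\|_{(H^1_\varepsilon)^\sharp}\big). \tag{4.3}$$
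Assume that the coordinates exist, with $\xi\in\overline\Xi$ and $\mathcal N\le N$, up to a time $t_*\le T$. Here $\sigma\le N\le L^{-p_0}$, where $p_0$ is a sufficiently large absolute constant. The exponents hidden in $\lesssim$ will not depend on $p_0$ or $N$.

Let $I=[t_*-9L^2,t_*]$ and fix any frame $b\in\xi(I)$. By §4.1, both $|\xi-b|$ and (4.3) are $\lesssim N$ throughout $I$.

**Coefficients.** Define
$$\|\mathsf c\|_{a,\infty}=\|\mathsf c\|_{L^\infty(D)}+\sup_{r<\rho+4\delta_0}\|\mathsf c|_r\|_a,$$
$$|\mathsf c|_a=\|\mathsf c\|_{a,\infty}+\varepsilon\|\nabla\mathsf c\|_{a,\infty},\qquad |\mathsf c|_*=|\mathsf c|_2+\|\mathbf 1_{|s|>2\ell}\nabla\mathsf c\|_{2,\infty}.$$
For $a\ge3/2$ these are algebra norms, because $\dim S\le2$. The product rule and (2.3) give
$$\|\mathsf cg\|_{E^\sharp}\le C|\mathsf c|_2\|g\|_{E^\sharp}\quad(E=L^2,\ H^1_\varepsilon),\qquad \|\mathsf cg\|_{\mathcal Y^\sharp}\lesssim|\mathsf c|_*\|g\|_{\mathcal Y^\sharp}. \tag{4.4}$$
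In particular $\|\mathsf c\|_{\mathcal Y^\sharp}\lesssim|\mathsf c|_*$.

Since $h\in\mathcal P$, Moser's product estimates give, for $i\ge0$,
$$\|\gamma\|_{3+i}\lesssim\varepsilon^{-i}N^2,\qquad \|\delta\gamma\|_{3/2+i}\lesssim\varepsilon^{-i}N^2\sqrt\tau. \tag{4.5}$$
Together with $|\partial_r^i(s\chi(s/\ell))|\le C\ell^{1-i}$, this yields
$$|X|_3+|\nabla X|_3+|\nabla X|_*+|\varepsilon\nabla^2X|_*\lesssim N, \tag{4.6}$$
$$|\delta X|_{5/2}+|\nabla\delta X|_{3/2}+\sqrt\varepsilon\big(|\delta X|_3+|\nabla\delta X|_2\big)\lesssim N\sqrt\tau. \tag{4.7}$$
Thus $\Phi$ is a diffeomorphism. Put
$$J=\det D\Phi,\qquad \mathsf C=J\,D\Phi^{-1},\qquad \mathsf G=J\,D\Phi^{-1}D\Phi^{-T}.$$
The functions $J-1$, $\mathsf C-\mathrm{Id}$ and $\mathsf G-\mathrm{Id}$ are analytic in $\nabla X$ and vanish at $0$. They therefore obey the same bounds as $\nabla X$.

**The remainder.** Interpolation gives $\|v\|_{(H^i)^\sharp}\lesssim\varepsilon^{3/2-i}N$ for $i=1,2,3$. By (2.3) and (2.4),
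$$\sum_{i\le2}\|(\varepsilon\nabla)^iv\|_{\mathcal Y^\sharp}\lesssim\varepsilon N,\qquad \|v\|_{(H^1_\varepsilon)^\sharp}+\|\nabla v\|_{(H^1_\varepsilon)^\sharp}\lesssim\sqrt\varepsilon N. \tag{4.8}$$
In particular $|\nabla v|\lesssim N$ on $|s|\le\ell$.

Agmon's inequality $\|g\|_\infty^2\le C\|g\|_{H^1}\|g\|_{H^2}$ gives $\|v\|_\infty\lesssim N$. It gives the same bound for $\beta_j$ times any rotation derivative of $v$ of order at most $j\le2$.

In the Leibniz expansion of $j$ rotation derivatives of $v^2$ or $v^3$, at most one factor has order $j$. Attach $\beta_j$ to a factor of highest order and $\beta_{j-1}$ to the others. Then use $\|g_1g_2\|_{\mathcal Y}\le C(\|g_1\|_\infty\|g_2\|_{\mathcal Y}+\|g_2\|_\infty\|g_1\|_{\mathcal Y})$. This gives
$$\|v^2\|_{\mathcal Y^\sharp}+\|v^3\|_{\mathcal Y^\sharp}\lesssim\varepsilon N^2. \tag{4.9}$$

### 4.4 Crude bounds and continuation

Under the bootstrap hypothesis, $|u|\le2$. For $t>0$,
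$$\partial_t\bar u+(1+\varepsilon\Delta^2)\bar u=\varepsilon^{-1}\Delta f(u)+\bar u-\varepsilon\Delta^2z+\dot W_* .$$
By semigroup smoothing, a bound $\varepsilon^{-C}$ for $f(u)$ in $L^\infty_t\mathsf H^i$ gives such a bound for $\bar u$ in $L^\infty_t\mathsf H^{i'}$, for $i'<\min(i+2,6)$. For $i\in\{0,1,2,3,17/5\}$, Moser's inequality gives $\|f(u)\|_{\mathsf H^i}\le C\|u\|_{\mathsf H^i}$, since the only boundary condition involved is $\partial_nu=0$. Iterating through these values gives, uniformly in time,
$$\|\bar u\|_{H^{16/3}}+\|\partial_t\bar u\|_{H^{4/3}}\le\varepsilon^{-C}. \tag{4.10}$$
Local well-posedness in $\mathsf H^2$ continues the solution, with this regularity, beyond $t_*$.

The coordinates solve the finite-dimensional equation $\Pi(\bar u\circ\Phi-q)=0$. Its derivative in the direction $(\dot\xi,\dot h)$ is
$$\Pi\big((D\Phi^{-1}\dot X)\cdot\nabla(q+v)\big),$$
where $\dot X=\dot\xi+(\dot h+s\dot\gamma)\vartheta$ in the layer. We have $\ell\|\dot\gamma\|_0\lesssim N\|\dot h\|_0$. By (2.1), (4.6) and (4.8), the derivative differs from $\dot h+\dot\xi\cdot\vartheta$ by $\lesssim N(|\dot\xi|+\|\dot h\|_0)$ in $L^2(S)$. It is therefore a uniformly invertible map $\mathbb R^d\times\mathcal P'\to\mathcal P$.

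By the implicit function theorem, the coordinates continue uniquely beyond $t_*$. They depend only on the past of $W$, and $|\dot\xi|+\|\dot h\|_0\le\varepsilon^{-C}$. Consequently (4.10) also holds for $v$. By interpolation, $v$ has norm at most $\varepsilon^{-C}$ in $C^{1/12}_tH^5\cap C^{7/12}_tH^3$. Since $7/12>1/2$, the function $\mathcal N$ is continuous.

## 5. The nonlinear estimates

Put
$$\psi=v-\big(h+(\xi-b)\cdot\vartheta\big)q'.$$
Let $w=\mu\circ\Phi-\lambda$ for $t>0$ and $w=0$ for $t\le0$. Let $g=w-\mathcal L\psi$. The crude bound (3.3) holds by §4.4. We now verify the other hypotheses of Proposition 4.

### 5.1 The mass

Let $\Phi_\kappa=b+\mathrm{id}+\kappa X$, with corresponding $J_\kappa$ and $\mathsf C_\kappa$. For $\varphi\in H^1(\Omega)$ we have $\partial_\kappa(J_\kappa\,\varphi\circ\Phi_\kappa)=\operatorname{div}(\mathsf C_\kappa X\,\varphi\circ\Phi_\kappa)$. Hence
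$$(\bar u-q^b,\varphi)=\int_DJv\;\varphi\circ\Phi-\int_0^1\!\!\int_Dq'\,(\vartheta\cdot\mathsf C_\kappa X)\;\varphi\circ\Phi_\kappa\;d\kappa .$$
In the layer, $\vartheta\cdot\mathsf C_\kappa X$ differs from $h+(\xi-b)\cdot\vartheta$ by $\lesssim N^2$. Taking $\varphi=1$ and using conservation of mass gives the first bound in
$$\Big|\int_D\psi\Big|\lesssim N^2,\qquad \|u(b+\cdot)-q-\psi\|_{H^{-1}}\lesssim N^{3/2}. \tag{5.1}$$
For the second bound, $\varphi\circ\Phi_\kappa-\varphi\circ\Phi_0$ has $L^2$-norm $\lesssim N\|\varphi\|_{H^1}$ and $H^1$-norm at most $C\|\varphi\|_{H^1}$. Its traces on spheres in the layer are thus $\lesssim N^{1/2}\|\varphi\|_{H^1}$. The contribution of $z$ is covered by (4.2).

### 5.2 The chemical potential

Let $\Delta_\Phi=J^{-1}\operatorname{div}(\mathsf G\nabla\,\cdot)$ be the pulled-back Laplacian. On $|s|\le\ell$ we have $\Phi=\xi+R\vartheta$, with $R=r+h+s\gamma$. Put $e=\nabla_SR/(1+\gamma)$. The chain rule gives $\Delta_\Phi q=\Gamma_2q''+\Gamma_1q'$, where
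$$\Gamma_2=\frac1{(1+\gamma)^2}+\frac{|e|^2}{R^2},\qquad \Gamma_1=\frac{d-1}{R(1+\gamma)}-\frac{\operatorname{div}_Se-e\cdot\partial_re}{R^2}.$$
The choice of $\gamma$ makes $\Gamma_2=1$ at $s=0$. Therefore
$$\Gamma_2=1+sR_2,\qquad \Gamma_1=\frac{d-1}r+\frac{\mathcal Jh}{r^2}+R_1 .$$
Every term of $R_1$ and $R_2$ is at least quadratic in $(h,\nabla_Sh,\nabla_S^2h)$, or contains one of $\gamma$, $\nabla_S\gamma$, $s\nabla_S^2\gamma$. By (4.5), both $R_i$ and $\varepsilon\nabla R_i$ are $\lesssim N^2$ in $H^2(S)$, uniformly for $|s|\le\ell$.

By (P3) and (2.5), for $t>0$,
$$\begin{aligned}g={}&-\varepsilon(sq''R_2+q'R_1)-\varepsilon(\Delta_\Phi-\Delta)v-\varepsilon(\Delta z)\circ\Phi\\&+\varepsilon^{-1}\big[f(q+v+z\circ\Phi)-f(q)-f'(q)v\big]+O(\varepsilon^\infty).\end{aligned}$$

The first term has $|\cdot|_*$-norm $\lesssim N^2$, by (P1). The second equals
$$-\varepsilon^{-1}\big[(J^{-1}\mathsf G-\mathrm{Id}):(\varepsilon\nabla)^2v+J^{-1}(\varepsilon\operatorname{div}\mathsf G)\cdot\varepsilon\nabla v\big],$$
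which is $\lesssim N^2$ in $\mathcal Y^\sharp$ by (4.4), (4.6) and (4.8).

Next, $|z\circ\Phi|_*+|(\Delta z)\circ\Phi|_*\lesssim\varepsilon\sigma^2$ and $|q|_*\le C$. The bracket containing $f$ equals $3qv^2+v^3$ plus $z\circ\Phi$ times a polynomial in $q,v,z\circ\Phi$ that is quadratic in $v$. It is controlled by (4.4), (4.8) and (4.9).

For $t\le0$ we have $g=-\mathcal L\psi(0)$, and we use (2.5) and (4.8) with $\sigma$ in place of $N$. Altogether,
$$\|g\|_{\mathcal Y^\sharp}\lesssim N^2+\sigma\mathbf 1_{t\le0},\qquad \|w\|_{\mathcal Y^\sharp}\lesssim N. \tag{5.2}$$

### 5.3 The evolution equation

Pulling back the equation for $\bar u$ gives
$$J\partial_tv=(\mathsf C\dot X)\cdot\nabla(q+v)+\operatorname{div}(\mathsf G\nabla w)+J\,\dot W_*\circ\Phi .$$
This also holds for $t<0$, where all terms vanish. Since $\partial_tJ=\operatorname{div}(\mathsf C\dot X)$, we obtain (3.2) with $F=F^1+F^2+F^3+F^4$, where all integrals are over $[t',t]$:
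$$F^1=\int J\,(dW_*)\circ\Phi,\qquad F^2=\int\operatorname{div}(v\mathsf C\,dX)-\delta\big((J-1)v\big),$$
$$F^3=q'\!\int\vartheta\cdot(\mathsf C-\mathrm{Id})\,dX+sq'\delta\gamma,\qquad F^4=\operatorname{div}\int(\mathsf G-\mathrm{Id})\,d\nabla P .$$

We use the following borderline Young estimate. Consider a bounded bilinear product of Banach spaces, and paths with $\|\delta Y_i\|\le M_i\sqrt\tau$. Suppose $Y_2$ has Lipschitz constant at most $\varepsilon^{-C}$. Then
$$\Big\|\int_{t'}^tY_1\,dY_2-Y_1(t')\,\delta Y_2\Big\|\le CL^2M_1\big(M_2+O(\varepsilon^\infty)\big)\tau. \tag{5.3}$$
Indeed, each dyadic refinement changes the left-point Riemann sum by at most $CM_1M_2\tau$. After $n=\lceil L^2\rceil$ refinements, the remaining error is at most $CM_1\varepsilon^{-C}2^{-n/2}\tau$. We call $Y_1(t')\delta Y_2$ the *main term*, and the difference in (5.3) the *remainder*.

**The term $F^1$.** Regard $Y_1$ as the operator $\phi\mapsto J\,\phi\circ\Phi$, from $\mathsf H^8$ to the space with norm $|\cdot|_{3/2}$. By (4.7), $M_1\lesssim N$. The remainder is thus $\lesssim N\sigma\tau$ in $|\cdot|_{3/2}$, and hence in $(H^{-1})^\sharp$ by (2.4). The main term is $\lesssim\sigma\sqrt\tau$ in $(H^1_\varepsilon)^\sharp$. It differs from $\delta W_*(b+\cdot)$ by $\lesssim N\sigma$ in $L^\infty$. By (3.1) and (4.2),
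$$[F^1]\lesssim\sigma,\qquad \|F^1-\delta W(b+\cdot)\|_{H^{-1}}\lesssim N^2. \tag{5.4}$$

**The term $F^2$.** By (4.4) and (4.6)–(4.8),
$$\|\delta((J-1)v)\|_{(H^1_\varepsilon)^\sharp}\lesssim N\cdot N\sqrt\tau+\varepsilon^{-1/2}N\sqrt\tau\cdot\sqrt\varepsilon N\lesssim N^2\sqrt\tau .$$
By the Piola identity, the main term of the integral is $\mathsf C_{ij}\partial_i(v\,\delta X_j)$. Its $(H^1_\varepsilon)^\sharp$-norm is
$$\lesssim\sqrt\varepsilon N\,\big(|\delta X|_2+|\nabla\delta X|_2\big)\lesssim N^2\sqrt\tau .$$
For the remainder, apply (5.3) to $v\mathsf C$ in $(L^2)^\sharp$ and $X$ in $|\cdot|_2$. Both have increments $\lesssim N\sqrt\tau$. After taking the divergence, the remainder is $\lesssim N^2\tau$ in $(H^{-1})^\sharp$. Thus $[F^2]\lesssim N^2$ by (3.1).

**The term $F^3$.** Apply (5.3) in $|\cdot|_{3/2}$ and use (2.2). The remainder is $\lesssim N^2\tau$ in $(H^{-1})^\sharp$.

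The main term is $q'G$, with $G=\vartheta\cdot(\mathsf C(t')-\mathrm{Id})\delta X$. On $|s|\le\ell$ write $G=k+s\tilde G$, where $k=G|_\rho$. By (4.6) and (4.7),
$$\|k\|_{5/2}+\sqrt\varepsilon\|k\|_3\lesssim N^2\sqrt\tau .$$
On this set $X$ is affine in $r$, so $\partial_r\mathsf C$ and $\varepsilon\nabla\partial_r\mathsf C$ are $\lesssim N$ in $H^2(S)$. Also $\partial_r\delta X=\delta\gamma\,\vartheta$. By (4.5), the function $\tilde G+\delta\gamma$ and $\varepsilon$ times its gradient are therefore $\lesssim\varepsilon^{-1/2}N^2\sqrt\tau$ in $H^2(S)$. Since $\|sq'\|_{H^1_\varepsilon}\le C\sqrt\varepsilon$,
$$\|sq'(\tilde G+\delta\gamma)\|_{(H^1_\varepsilon)^\sharp}\lesssim N^2\sqrt\tau .$$
Thus $[F^3]\lesssim N^2$ by (3.1).

**The term $F^4$.** At the energy level no time cancellation is needed. By (2.4), (4.4) and (5.2),
$$[F^4]_e\lesssim N\sqrt\varepsilon\sup_I\|w\|_{(H^1)^\sharp}\lesssim N^2 .$$
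For the other norms put $\mathfrak p=N+\sum_{j\le3}\{P\}_j<\infty$. Estimate (5.3) for the product $L^\infty\times L^2$ gives $[F^4]_0\lesssim N\mathfrak p$.

Within $B$, the matrix $\mathsf G-\mathrm{Id}$ is supported in $|s|\le2\delta_0$, where all $\beta_j=1$. So for $j\ge1$ we may replace $P$ by $\beta_3P$ in $\beta_jF^4$. Split $\beta_3\delta P=P'+P''$ with
$$\|P'\|_{H^1,3}\le\mathfrak p\sqrt\tau,\qquad \|P''\|_{H^1,3/2}\le\mathfrak p\tau .$$
Since $|\mathsf G-\mathrm{Id}|_3\lesssim N$, the main term splits accordingly. One piece is $\lesssim N\mathfrak p\sqrt\tau$ in $\|\cdot\|_{H^{-1},3}$, and the other is $\lesssim N\mathfrak p\tau$ in $\|\cdot\|_{H^{-1},3/2}$.

For the remainder, apply (5.3) to $\mathsf G-\mathrm{Id}$ in $|\cdot|_{3/2}$ and $\nabla(\beta_3P)$ in $\|\cdot\|_{L^2,3/2}$. The result is $\lesssim N\mathfrak p\tau$ in $\|\cdot\|_{H^{-1},3/2}$. Hence $[F^4]_j\lesssim N\mathfrak p$ for all $j\le3$.

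By (3.1) and the bootstrap hypothesis, $[\delta\psi]\lesssim N$. Now (3.5) gives $\mathfrak p\lesssim N+N\mathfrak p$. Since $N\le L^{-p_0}$, the last term can be absorbed. So $\mathfrak p\lesssim N$ and $[F^4]\lesssim N^2$.

### 5.4 Closing the bootstrap

Take $b=\xi(t_*)$. Proposition 4 applies with $M\lesssim\sigma+N^2$. We have $\psi^\flat=v$ and $\Pi\psi=-h-(\xi-b)\cdot\vartheta$. Subtracting a fixed element of $\mathcal T$ does not affect $h$, $v$ or $\delta\xi$. Therefore
$$\mathcal N(t_*)\le CL^{p_1}(\sigma+N^2)$$
with $p_1$ absolute.

Choose $N=L^{p_1+1}\sigma$. If $\sigma\le L^{-3p}$ with $p$ large, then $N\le L^{-p_0}$ and the right side is at most $N/2$. Initially $\mathcal N(0)\le\sigma$. By the continuity and continuation statements of §4.4, on the event (4.1) the coordinates exist and $\mathcal N\le N\lesssim\sigma$ up to $T\wedge T_\partial$. To define $\xi$ on the whole probability space, stop it when (4.1) first fails.

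## 6. Proofs of Theorems A and B

**Theorem A (a), (b).** Take $b=\xi(t)$. Part (b) follows from (4.2), (4.6) and $\|v\|_\infty\lesssim N$. The $H$-bound in (a) follows from (5.1) and $\|\psi\|_V\lesssim N$.

For the $L^2$-bound, the function $q\circ(\mathrm{id}+X)-q$ is $\lesssim N$ in $L^1$ and $\lesssim\min(1,N/\varepsilon)$ in $L^\infty$. Moreover $\|v\|+\|z\|\lesssim\sqrt\varepsilon N$.

**Theorem A (c).** By §5, for $0\le t'<t\le t'+1$ and $b=\xi(t')$,
$$\Big\|\delta\psi-\Delta\int_{t'}^t(\mathcal L\psi+g)-\delta W(b+\cdot)\Big\|_{H^{-1}}\lesssim\sigma^2,\qquad \|g\|_{\mathcal Y}\lesssim\sigma^2. \tag{6.1}$$
Pair this with $\varphi^b(b+\cdot)$. That function is bounded in $H^1$ by (2.2), and the components of its Laplacian lie in $\mathcal T$. The time integral therefore contributes $\lesssim\sigma^2$.

Define $\mathsf r(t,b)=(v(t)-h(t)q',\varphi^b(b+\cdot))$, with $v$ taken in the frame $b$. Then $|\mathsf r|\lesssim\sigma$ and $(\psi,\varphi^b(b+\cdot))=\xi-b+\mathsf r$. Hence
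$$\big|\delta\xi+\mathsf r(t,b)-\mathsf r(t',b)-(\varphi^b,\delta W)\big|\lesssim\sigma^2. \tag{6.2}$$

The function $(-\Delta)^{-1}\nabla q^b$ is a translate of the Newtonian potential of $\nabla q$, plus a correction. The potential is bounded in $H^1_{\rm loc}$. The correction comes from the regular part of the Neumann Green function, and is smooth in $(x,b)$ uniformly in $\varepsilon$. Thus the maps $b\mapsto\mathsf M^b$, $b\mapsto\varphi^b\in L^2(\Omega)$ and $b\mapsto\varphi^b(b+\cdot)\in H^1(B)$ are uniformly Lipschitz.

Changing the frame from $\xi(t')$ to $\xi(t)$ changes $v(\cdot-b)$ by $\lesssim\sigma\|\nabla v\|$ in $L^2(\Omega)$. It follows that $|\mathsf r(t,\xi(t'))-\mathsf r(t,\xi(t))|\lesssim\sigma^2$. Summing (6.2) over consecutive unit intervals, the terms $\mathsf r$ telescope up to these errors. This proves (c), after enlarging $p$. ∎

**Theorem B.** Part (i) is Theorem A with $\sigma=\varepsilon^mL^{-p}$.

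For (ii), take $\sigma=L\varepsilon^\alpha$, $T=1$ and $b=\xi_0$, and place the origin at $b$. The event (4.1) has probability tending to one, and on it $T_\partial>1$.

Let $Y\ne0$ be a spherical harmonic of degree two, and put $\varphi=(1-\pi)(Yq')$. Then $\|\varphi\|_V\le C$. As $\varepsilon\to0$, the functions $Yq'$ and $\vartheta_iq'$ converge in $H$ to $2Y$ and $2\vartheta_i$ times surface measure on $\{r=\rho\}$. These limits are linearly independent, so $\varphi$ has a nonzero limit in $H$. By injectivity of the covariance, $\langle W(t),\varphi\rangle$ is a centred Gaussian with variance at least $c\varepsilon^{2\alpha}t$.

We have $\psi(0)=0$ and $|Q(\psi,\varphi)|\lesssim\sigma$. So (6.1) gives, with $p_2$ absolute,
$$|(\psi(t),(-\Delta)^{-1}\varphi)-\langle W(t),\varphi\rangle|\le L^{p_2}(\varepsilon^\alpha t+\varepsilon^{2\alpha}).$$
Take $t=L^{-2p_2-4}$. The standard deviation is then at least $c\varepsilon^\alpha L^{-p_2-2}$, and the error is $O(\varepsilon^\alpha L^{-p_2-4})$. With probability tending to one,
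$$|(\psi(t),(-\Delta)^{-1}\varphi)|\ge\varepsilon^\alpha L^{-p_2-3}.$$

Testing with the coordinate functions $x_i$ shows that
$$\|q^\xi-q^{\xi'}\|_H\ge c|\xi-\xi'|. \tag{6.3}$$
So a point $q^{\xi'}\in\mathcal M$ nearest to $u(t)$ has $|\xi'-b|\lesssim\sigma$. Apply (5.1) to $u(t)$, and also to $q^{\xi'}$ with $h=v=0$. This gives
$$\|u(t)-q^{\xi'}-\psi(t)-(\xi'-b)\cdot\nabla q\|_{H^{-1}}\lesssim\sigma^{3/2}.$$
Since $\varphi\perp\mathcal T$, pairing with $(-\Delta)^{-1}\varphi$ proves (ii). ∎

## 7. Proof of Theorem C

**Lemma 5.** *If $d=2$ and $\psi\in H^1(D)$ has mean zero, then*
$$\varepsilon^{-1}\Big|\int q\psi^3\Big|\le C\varepsilon^{-2}\|\psi\|_H\|\psi\|_V^2 .$$

*Proof.* Write $k=\Pi\psi$, $v=\psi^\flat$, $\mathsf a=\|\psi\|_H$ and $\mathsf b=\|\psi\|_V$. Then $\|v\|\le\sqrt\varepsilon\,\mathsf b$ and $\|v\|_{H^1}\le C\varepsilon^{-1/2}\mathsf b$.

Let $\varpi$ be a fixed smooth positive function equal to $r^{-2}$ near $r=\rho$. Orthogonality gives $\int\varpi v^2=(\psi,\varpi v)$, so
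$$\|v\|^2\le C\varepsilon^{-1/2}\mathsf a\mathsf b .$$
Testing $\psi$ against $r^{-2}q'k$ gives $\|k\|_0\le C\varepsilon^{-1/2}\mathsf a$. By (2.2) and (2.4), the components of degree $n$ satisfy
$$(1+n)^{-1/2}\|k_n\|_0\le C\|(\beta_1\psi)_n\|_{H^{-1}(B)}+C(1+n)^{-1}\|(\beta_1v)_n\| .$$
Multiply by $(1+n)\|k_n\|_0$ and sum. Since $H^{1/4}(S^1)\subset L^4(S^1)$,
$$\|k\|_{L^4(S)}^2\le C\|k\|_{1/4}^2\le C\big(\mathsf a\|k\|_1+\|k\|_0\|v\|\big)\le C\mathsf a\mathsf b .$$

Because $\int\theta\theta'^3=0$, properties (P1) and (P2) give $\int qq'^3r\,dr=O(\varepsilon^{-1})$. Therefore
$$\Big|\int q\,k^3q'^3\Big|\le C\varepsilon^{-1}\|k\|_{L^4}^2\|k\|_0,\qquad \int k^2q'^2|v|\le C\varepsilon^{-3/2}\|k\|_{L^4}^2\|v\| .$$
The Gagliardo–Nirenberg inequality gives $\int|v|^3\le C\|v\|^2\|v\|_{H^1}$. Each of these three bounds is at most $C\varepsilon^{-1}\mathsf a\mathsf b^2$. The remaining term of $\psi^3$ is controlled by $2|kq'|v^2\le k^2q'^2|v|+|v|^3$. ∎

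*Proof of Theorem C.* Suppose $\mathsf d(u)\le\varepsilon^2$ and a nearest centre lies in $\overline\Xi$. By (6.3), all nearest centres lie in a ball of radius $C\varepsilon^2$. Since $\|\partial_\xi^2q^\xi\|_H\le C\varepsilon^{-1/2}$, the Hessian of $\xi\mapsto\|u-q^\xi\|_H^2$ on this ball is $2\mathsf M^\xi+O(\varepsilon^{3/2})$, which is positive definite. So the nearest centre $\xi$ is unique and depends smoothly on $u\in H^{-1}$.

The difference $\psi=u-q^\xi$ is $H$-orthogonal to the translation modes, and the $H$-gradient of $\mathsf d^2$ is $2\psi$. The function $\mathsf d^2(u)$ is a squared $H$-distance to a fixed point plus a minimum of affine functions. Its Hessian is therefore at most twice the identity. Itô's formula gives
$$d\,\mathsf d^2\le\big(-2(\mu,\psi)+C\nu\big)dt+2\langle\psi,dW\rangle .$$

By (P3) and Lemmas 1 and 5, if $\mathsf d\le c_0\varepsilon^2$ with $c_0$ small, then
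$$(\mu,\psi)=Q(\psi)+\varepsilon^{-1}\!\int(3q^\xi\psi^3+\psi^4)+O(\varepsilon^\infty)\ge c\,\mathsf d^2-O(\varepsilon^\infty).$$
Thus $\mathsf d^2$ has drift at most $-c\,\mathsf d^2+C\nu$. Its martingale part has quadratic variation rate at most $C\nu\,\mathsf d^2$.

For a small fixed $\kappa>0$, the process $\exp(\kappa\mathsf d^2/\nu)$ then has drift at most
$$\kappa e^{\kappa\mathsf d^2/\nu}\Big(C-\frac{c\,\mathsf d^2}{2\nu}\Big)\le C .$$
Stop at $T\wedge T_\partial$, or when $\mathsf d$ reaches $r_1$. The stopped process has expectation at most $e^{\kappa r_0^2/\nu}+CT$. Markov's inequality completes the proof. ∎
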